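\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Leb}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Span}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\epsilon}

\begin{document}
\title{The Reifenberg Plateau problem in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Plateau problem for compact sets, with cohomological or homological spanning conditions, in a class of metric spaces containing all dual Banach spaces, all complete CAT(0) spaces and all compact Lipschitz neighborhood retracts. The boundary and the coefficient group are arbitrary, and lower semicontinuous densities are allowed. Area may be taken to be Hausdorff measure if the surfaces are two-dimensional or the space has Euclidean tangents, and Gromov's mass$^*$ in all cases. Minimizers are rectifiable. In CAT(0) spaces, for H\"older densities, they are bi-H\"older manifolds outside a closed null set.
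\end{abstract}
\maketitle

\section*{Introduction}

In Reifenberg's version \cite{Re} of Plateau's problem, a surface is a compact set, its area is its Hausdorff measure, and its relation to the boundary is expressed through \v Cech homology. Harrison and Pugh \cite{HP1} replaced homology by cohomology, and proved that minimizers exist and are almost everywhere regular for H\"older densities on a compact convex subset of $\R^n$.

The Euclidean theory is by now extensive. General coefficients, axiomatic spanning conditions, elliptic integrands and free boundaries are treated in \cite{Fa1,DGM,DDG,FK,La}, and \cite{HP2} allows lower semicontinuous densities on ``uniform localizable'' Lipschitz neighborhood retracts in $\R^n$. For surfaces of dimension at least two, the only existence theorem we know of beyond subsets of $\R^n$ is that of Fang \cite{Fa2}, who minimizes unweighted Hausdorff measure in Hilbert space by projecting onto finite-dimensional subspaces. He names two obstacles to a theory in Banach spaces: there is no Federer--Fleming projection in infinite dimensions, and a plane in a normed space need not be the image of a measure-decreasing projection. By contrast, mass-minimizing currents \cite{AK1,We1,We2} and least-area discs \cite{LW,GW} are known to exist in very general metric spaces. Here we get past both obstacles and prove the corresponding theorem for sets.

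Let $C$ be a complete metric space, $A\subset C$ compact and $m\ge2$. Let $L$ be a non-empty set of non-zero classes in the \v Cech cohomology group $H^{m-1}(A)$, with coefficients in any abelian group. A compact set $X\supset A$ is a \emph{\textbf{surface with coboundary $\supset L$}}, or briefly \emph{\textbf{spans}}, if no element of $L$ is the restriction of a class on $X$. Write $\Span=\Span(A,C,L,m)$ for the collection of spanning sets $X\subset C$ with $\H^m(X\setminus A)<\infty$. The \emph{\textbf{core}} $X^*$ of $X$ is the union of $A$ and the support of $\H^m\lfloor_{X\setminus A}$. Let $f:C\to[a,b]$, where $0<a\le b<\infty$, and put $\F(E)=\int_Ef\,d\V$. Our hypotheses on $C$, $f$ and the measure $\V$ are these.

\begin{itemize}
\item[(C1)] There are $\gamma\ge1$ and $\rho>0$ such that every closed ball $B(p,r)$ with $r\le\rho$ admits a map $h:B(p,r)\times[0,1]\to C$ with $h(x,0)=x$, $h(x,1)=p$ and
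\[ d(h(x,s),h(y,t))\le\gamma\,(d(x,y)+r|s-t|). \]
\item[(C2)] To each bounded sequence $(x_k)$ in $C$ one can assign a point $\lambda(x_k)\in C$, equal to $x$ for the constant sequence $x$, so that
\[ d(\lambda(x_k),\lambda(y_k))\le\limsup d(x_k,y_k),\qquad f(\lambda(x_k))\le\limsup f(x_k). \]
\item[(C3)] $\V$ is Gromov's mass$^*$ or the inscribed Riemannian volume (see \S\ref{volumes}); or $\V=\H^m$ and $m=2$; or $\V=\H^m$ and $C$ has Euclidean tangents, meaning that almost all tangent norms of its $m$-rectifiable subsets are Euclidean.
\end{itemize}

Condition (C2) implies that $f$ is lower semicontinuous, and for compact $C$ it says nothing more.

\begin{main}
Assume {\rm(C1)--(C3)} and $\Span\neq\emptyset$. Then $\F(X\setminus A)$ has a minimum on $\Span$, and the minimum is positive. There are $c,R>0$ such that every minimizer $X$ has the following properties.
\begin{itemize}
\item[(a)] $X^*$ belongs to $\Span$, and no proper subset of $X^*$ does.
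\item[(b)] $\H^m(X^*\cap B(p,r))\ge cr^m$ whenever $p\in X^*$ and $0<r<\min\{R,d(p,A)\}$.
\item[(c)] $X\setminus A$ is $m$-rectifiable. At almost every point of $X\setminus A$, the blow-ups of $X^*$ converge in the pointed Gromov--Hausdorff sense to an $m$-dimensional normed space.
\item[(d)] If $C$ is {\rm CAT(0)} and $f$ is H\"older, then outside a relatively closed $\H^m$-null set, $X^*\setminus A$ is a topological $m$-manifold with bi-H\"older charts.
\end{itemize}
\end{main}

Remarks:
\begin{itemize}
\item With $f=1$, the theorem gives minimizers of $\H^m$ for every $m$ in every complete CAT(0) space. In every dual Banach space, in $L^1$ and in every injective metric space, it gives minimizers of $\H^2$, and of mass$^*$ for every $m$. We assume no local compactness, doubling condition or dimension bound on $C$.
\item Reifenberg's homological conditions are included, for any coefficient group (\S\ref{spanning}). Spherical measure dominates $\H^m$ and equals it on rectifiable sets, so by (c) the two measures have the same minimizers. The existence theorems of \cite{HP1} and, for $m\ge2$, of \cite{Fa2} are thus special cases.
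\item The $C^{1,\alpha}$ regularity in \cite{HP1} comes from Almgren's theorem \cite{Al} and concerns the interior of a convex set $C\subset\R^n$. We do not reprove it. Part (d) is its metric counterpart, and applies on the frontier of such a set as well.
\item We do not treat general anisotropic integrands, or $\H^m$ with $m\ge3$ in general normed spaces. For the latter, even the minimality of flat discs is a problem of Busemann which to our knowledge remains open; see \cite{BI}.
\end{itemize}

Several of our tools are borrowed. The isoperimetric inequality of \S\ref{isop} adapts to sets the cutting argument of Gromov \cite{Gr2} and Wenger \cite{We1}. Forming an abstract limit and mapping it back into $C$ is the method of \cite{AK1,We1}, and (C2) is a variant of the complementation hypotheses in \cite{We2,GW}. Haircuts and regular sequences come from \cite{Re,HP1}. Bate's theorem \cite{Ba} replaces the projection theorem, in the spirit of \cite{DL}, and the case $m=2$ uses an inequality of Burago and Ivanov \cite{BI}. The main new steps are the collar construction of Lemma \ref{collar}, which stands in for an ambient Federer--Fleming projection, and the local obstruction it yields in Proposition \ref{obstruction}. Rectifiability, lower semicontinuity and (d) are all deduced from that proposition.

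The argument runs as follows.
\begin{enumerate}
\item The isoperimetric inequality shows that an almost minimizer has little measure at points where its density ratios are small.
\item Cutting off those points gives a minimizing sequence with a compact Gromov--Hausdorff limit. The limit maps onto a spanning set in $C$.
\item Near almost every point of the limit, the sequence cannot be mapped with small fibers to an $(m-1)$-dimensional polyhedron.
\item This forces the limit to be rectifiable, and then gives lower semicontinuity.
\item In CAT(0) spaces, density close to one implies flatness at all small scales.
\end{enumerate}

Sections 1 and 2 contain the topological and measure-theoretic preliminaries, and Section 3 the filling constructions. Steps (1)--(3) occupy Section 4, and steps (4) and (5) Section 5.

\section*{Notation}
For a subset $X$ of a metric space,
\begin{itemize}
\item $B(X,r)$ and $\cN(X,r)$ are its closed and open $r$-neighborhoods;
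\item $d_p=d(p,\cdot)$, $X(p,r)=X\cap B(p,r)$ and $X[p,r]=X\cap\{d_p=r\}$;
\item $\H^k$ is normalized Hausdorff measure, $\Leb^k$ is Lebesgue measure, and $\alpha_k$ is the volume of the unit ball in $\R^k$;
\item $X$ is $m$-rectifiable if $\H^m$-almost all of it is covered by countably many Lipschitz images of subsets of $\R^m$;
\item $K$ is a constant which may change from line to line.
\end{itemize}

\section{Coboundaries}

\subsection{Spanning conditions and ambient spaces}\label{spanning}

Let $L_0$ be a non-zero subgroup of the \v Cech homology $H_{m-1}(A;G)$, and put $G'=\operatorname{Hom}(G,\mathbb Q/\Z)$. For a finite complex $N$ one has $H^{m-1}(N;G')=\operatorname{Hom}(H_{m-1}(N;G),\mathbb Q/\Z)$. Passing to nerves, a \v Cech homology class of a compact set $X$ vanishes exactly when it pairs trivially with $H^{m-1}(X;G')$. So $L_0$ vanishes in $X$ if and only if $X$ has coboundary $\supset L$, where $L$ consists of the classes in $H^{m-1}(A;G')$ pairing non-trivially with $L_0$.

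\begin{examples}
Fix a free ultrafilter on $\mathbb N$.
\begin{itemize}
\item[(a)] If $C$ is compact and $f$ is lower semicontinuous, the ultralimit satisfies (C2). If $C$ is also a Lipschitz neighborhood retract in a Banach space, retracting the linear contraction gives (C1).
\item[(b)] Let $C$ be a weak$^*$ closed convex subset of a dual Banach space and $f$ weak$^*$ lower semicontinuous. Use linear contractions and weak$^*$ ultralimits.
\item[(c)] Let $C$ be a complete CAT(0) space and let $f$ have closed convex sublevel sets. Use geodesic contractions, and let $\lambda$ be the nearest point projection from the ultrapower of $C$ onto $C$. It is $1$-Lipschitz \cite[II.2.4]{BH}. A sequence which eventually lies in a closed convex set is sent into that set, because projecting onto the set does not increase distances to its points.
\item[(d)] For constant $f$, (C1) and (C2) pass to $1$-Lipschitz retracts. This covers $L^1$, a retract of its bidual, and injective spaces, which are retracts of spaces $\ell^\infty(I)$.
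\end{itemize}
\end{examples}

Any four points of a CAT(0) space satisfy
\begin{equation}\label{quad}
|d(x,p)^2-d(x,q)^2-d(y,p)^2+d(y,q)^2|\le2\,d(x,y)\,d(p,q);
\end{equation}
see \cite{BN}. This inequality passes to metric differentials of Lipschitz maps, where it gives the parallelogram law. Hence CAT(0) spaces and their subsets have Euclidean tangents.

\subsection{Cohomological lemmas}

We use unreduced \v Cech cohomology. By the Mayer--Vietoris sequence, classes on two compact sets which agree on the intersection come from a class on the union. We refer to this as \emph{gluing}. The first three lemmas are variants of results in \cite[\S1.2]{HP1}.

\begin{defn}
A \emph{\textbf{$k$-filling}} of a compact set $E$ is a compact set $Y\supset E$ such that $H^k(Y)\to H^k(E)$ is zero. The empty set fills itself.
\end{defn}

\begin{lem}\label{replace}
Let $X_1\supset A$ and $X_2$ be compact, and suppose $X_1\cup X_2$ spans. If $Y$ is an $(m-1)$-filling of $X_1\cap X_2$, then $X_1\cup Y$ spans.
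\end{lem}
\begin{proof}
A class on $X_1\cup Y$ vanishes on $X_1\cap X_2$, so its restriction to $X_1$ glues to the zero class on $X_2$.
\end{proof}

\begin{lem}\label{cut}
Let $k\ge1$ and $E=E_0\cup\dots\cup E_N$, where the $E_i$ are compact and $E_1,\dots,E_N$ are disjoint. For $i\ge1$ let $F_i$ be a $(k-1)$-filling of $D_i=E_0\cap E_i$, and $Y_i$ a $k$-filling of $E_i\cup F_i$. Let $Y_0$ be a $k$-filling of $E_0\cup\bigcup F_i$. Then $Y=\bigcup_{i\ge0}Y_i$ is a $k$-filling of $E$.
\end{lem}
\begin{proof}
Form $\tilde E$ by attaching disjoint copies of the $F_i$ to $E$ along the $D_i$. It is the union of the closed subsets $E_0\cup\bigsqcup F_i$ and $\bigsqcup(E_i\cup F_i)$, which meet in $\bigsqcup F_i$. The pull-back of $u\in H^k(Y)$ to $\tilde E$ vanishes on both subsets, so it is the Mayer--Vietoris coboundary of some $w\in H^{k-1}(\bigsqcup F_i)$. By naturality, $u|_E$ is the coboundary of $w|_{\bigsqcup D_i}=0$.
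\end{proof}

\begin{lem}\label{core}
If $X\in\Span$, then $X^*\in\Span$ and $\H^m(X\setminus A)>0$.
\end{lem}
\begin{proof}
The set $X\setminus X^*$ is $\H^m$-null, so it has dimension at most $m-1$ \cite[Theorem VII 3]{HW}. Thus $H^m(X,X^*)=H^m_c(X\setminus X^*)=0$, and every class in $H^{m-1}(X^*)$ extends over $X$. Finally, $X^*\neq A$ because $A$ does not span.
\end{proof}

The next definition is a form of Urysohn width.

\begin{defn}
An \emph{\textbf{$s$-collapse}} of a compact set $E$ is a continuous map from $E$ to a finite polyhedron of dimension at most $m-1$, all of whose fibers have diameter less than $s$. A class in $H^{m-1}(E)$ is \emph{\textbf{$s$-coarse}} if it lies in the image of $p^*$ for every $s$-collapse $p$ of $E$.
\end{defn}

\begin{lem}\label{coarse}
Let $E$ be a compact subset of a Banach space, $Q$ a finite polyhedron, $\chi:\cN(E,s)\to Q$ continuous and $w\in H^{m-1}(Q)$. Then $(\chi|_E)^*w$ is $s$-coarse.
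\end{lem}
\begin{proof}
Let $p:E\to\Pi$ be an $s$-collapse. Triangulate $\Pi$ so finely that preimages of open stars have diameter less than $s$. Let $\Pi_0$ be the union of the closed simplices whose interiors meet $p(E)$. Send each vertex of $\Pi_0$ to a point in the preimage of its open star, and extend affinely to a map $q$. For $x\in E$, the map $q$ sends the simplex carrying $p(x)$ into $\cN(x,s)$. So $q$ takes values in $\cN(E,s)$, and there $qp$ is homotopic to the inclusion. Hence $(\chi|_E)^*w=p^*(\chi q)^*w$. The class $(\chi q)^*w$ extends from $\Pi_0$ to $\Pi$, since $\dim\Pi\le m-1$.
\end{proof}

\begin{lem}\label{cube}
Suppose the compact set $E$ has no $s$-collapse. Let $V$ be an $m$-dimensional normed space, divided into a grid of cubes of diameter $s/4$. Let $\Phi:E\to V$ be continuous, with $d(y,y')\le\|\Phi(y)-\Phi(y')\|+s/4$ for all $y,y'$. Then some cube $Q$ has the following property. If $\tau>0$ and $\Phi':\Phi^{-1}(Q)\to V$ is continuous with $\|\Phi'-\Phi\|\le\tau$, then the image of $\Phi'$ contains
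\[ Q_\tau=\{v\in Q:d(v,\partial Q)>\tau\}. \]
\end{lem}
\begin{proof}
Suppose that for some $Q$ such a map $\Phi'$ omits $v\in Q_\tau$. Composing with radial projection from $v$ gives a map $\Phi^{-1}(Q)\to\partial Q$ which is homotopic to $\Phi$ on $\Phi^{-1}(\partial Q)$. By Borsuk's homotopy extension theorem, $\Phi$ extends from $\Phi^{-1}(\partial Q)$ to a map $\Phi^{-1}(Q)\to\partial Q$. If this happened for every $Q$, the extensions would combine to a map from $E$ into the $(m-1)$-skeleton with fibers of diameter at most $3s/4$.
\end{proof}

\section{Hausdorff measure and volume}

\subsection{Densities and rectifiable sets}

We recall some facts valid in complete metric spaces. The first three are in \cite[2.10.19, 2.10.25]{Fe} and the fourth is in \cite{Ki}.

\begin{itemize}
\item[(M1)] Let $\mu$ be a finite Borel measure. If $\limsup_{r\to0}\mu(B(x,r))/(\alpha_mr^m)\ge t$ on a Borel set $E$, then $\mu(E)\ge t\H^m(E)$. Consequently this upper density is finite $\H^m$-a.e., and for Borel $S$ one has $\mu(B(x,r)\setminus S)=o(r^m)$ at $\H^m$-a.e.\ $x\in S$.
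\item[(M2)] A Borel set of finite $\H^k$ measure has upper density at least $2^{-k}$ at almost all its points.
\item[(M3)] If $u$ is real and $1$-Lipschitz, then $\int^*\H^{k-1}(E\cap\{u=t\})\,dt\le K(k)\H^k(E)$.
\item[(M4)] An $m$-rectifiable Borel set $E$ of finite measure has density one a.e. Up to a null set it is a countable disjoint union of sets $g(P)$, where $P\subset\R^m$ is compact and the \emph{chart} $g$ is bi-Lipschitz. For a.e.\ $v_0\in P$ there is a norm on $\R^m$ with
\begin{equation}\label{md}
d(g(v),g(v'))=\|v-v'\|+o(|v-v_0|+|v'-v_0|).
\end{equation}
This normed space is the tangent space $T_{g(v_0)}E$. The pull-back of $\H^m$ by $g$ has the same Lebesgue density at $v_0$ as the Hausdorff measure of this norm.
\end{itemize}

\begin{thm}[Bate {\cite[Theorem 1.1]{Ba}}]\label{bate}
Let $S$ be a purely $m$-unrectifiable subset of a complete metric space $Z$, with $\H^m(S)<\infty$ and with positive lower density at almost all its points. Then every bounded $\ell$-Lipschitz map $Z\to\R^N$ is a uniform limit of $\ell$-Lipschitz maps $\phi$ with $\H^m(\phi(S))=0$.
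\end{thm}

\begin{lem}\label{perturb}
Let $E$ be compact with $\H^m(E)<\infty$, and let $E'$ be its rectifiable part. Suppose $E$ has positive lower density a.e.\ outside a Borel set $T\subset E$. If $\phi:E\to\R^m$ is $\ell$-Lipschitz and $\sigma>0$, there is a continuous $\phi'$ with $|\phi'-\phi|\le\sigma$ and
\[ \Leb^m(\phi'(E))\le\Leb^m(\phi(E'))+(2\ell)^m(\H^m(T)+\sigma). \]
\end{lem}
\begin{proof}
Choose a compact $S\subset E\setminus(E'\cup T)$ and a relatively open $U\supset S$ such that $W=(U\cup(E\setminus E'))\setminus S$ has measure at most $\H^m(T)+\sigma$. By (M1), $S$ has positive lower density a.e. Let $\zeta:E\to[0,1]$ be Lipschitz, equal to $1$ on $S$ and to $0$ off $U$. Take $\tilde\phi$ from Theorem \ref{bate}, so close to $\phi$ that $\phi'=(1-\zeta)\phi+\zeta\tilde\phi$ is $2\ell$-Lipschitz and within $\sigma$ of $\phi$. Then $\phi'(E)\subset\phi(E')\cup\tilde\phi(S)\cup\phi'(W)$.
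\end{proof}

\subsection{Volumes}\label{volumes}

A \emph{\textbf{volume}} assigns a Haar measure $\V_V=\vartheta(V)\H^m$ to each $m$-dimensional normed space $V$, so that $\vartheta=1$ for Euclidean spaces and linear maps of norm at most one do not increase measure. John's theorem gives $m^{-m/2}\le\vartheta\le m^{m/2}$. On a Borel set $E$ with $\H^m(E)<\infty$, let $\V$ be $\vartheta(T_xE)\H^m$ on the rectifiable part and $\H^m$ on the rest. Thus
\[ a_0\H^m\le\F\le b_0\H^m,\qquad a_0=m^{-m/2}a,\quad b_0=m^{m/2}b. \]
By the area formula \cite{Ki,AK2}, $1$-Lipschitz maps do not increase $\V$ on rectifiable sets.

Given $\xi_1,\dots,\xi_N\in V^*$ and an $m$-element set $I$ of indices, let $\xi_I=(\xi_i)_{i\in I}:V\to\R^m$, and let $|\xi_I|$ be the measure $E\mapsto\Leb^m(\xi_I(E))$. Gromov's \emph{\textbf{mass$^*$}} \cite{Gr2} is the largest $|\xi_I|$ formed from functionals of norm at most one. The \emph{\textbf{inscribed Riemannian volume}} \cite{Iv} gives measure $\alpha_m$ to the largest ellipsoid in the unit ball. The next lemma puts known convexity properties of these volumes in the form we need.

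\begin{lem}\label{proj}
Let $\V$ be mass$^*$, the inscribed Riemannian volume, or $\H^2$. Given $V$ and $\delta>0$, there are $\xi_1,\dots,\xi_N\in V^*$ of norm at most one and numbers $c_I\ge0$ such that
\[ \sum_Ic_I|\xi_I|\ge(1-\delta)\V_V\qquad\text{and}\qquad\sum_Ic_I\Leb^m(\phi_I(E))\le\V(E) \]
for all $1$-Lipschitz functions $\phi_1,\dots,\phi_N$ on any $m$-rectifiable Borel set $E$ of finite measure.
\end{lem}
\begin{proof}
By the area formula, the second inequality holds if $\sum c_I|\eta_I|\le\V_W$ for all functionals $\eta_i$ of norm at most one on any $m$-dimensional normed space $W$. For mass$^*$, take $N=m$, a maximizing tuple, and $c_I=1$.

For the inscribed Riemannian volume, give $V$ and $W$ the Euclidean structures of their largest inscribed ellipsoids. John's theorem provides functionals $\xi_i$ of norm one and $t_i>0$ with $\sum t_i\xi_i\otimes\xi_i=\mathrm{Id}$ and $\sum t_i=m$. Put $c_I=|\det\xi_I|\prod_{i\in I}t_i$. The Cauchy--Binet formula gives $\sum c_I|\det\xi_I|=1$. Together with Cauchy--Schwarz it gives $\sum c_I|\det\eta_I|\le\det(\sum t_i\eta_i\otimes\eta_i)^{1/2}$. This is at most one, since the trace is at most $m$.

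For $\H^2$ we use \cite[Proposition 2.2]{BI}: if $P\subset\R^2$ is a symmetric convex polygon, the linear functions $\eta_i$ are at most one on $P$, and $t_i\ge0$ sum to one, then $\sum_{i<j}t_it_j|\det(\eta_i,\eta_j)|\le1/\Leb^2(P)$. Equality holds for the functions defining the sides of $P$ and suitable $t_i$. Take these data for a polygon closely circumscribed about the unit ball of $V$, and put $c_{ij}=\pi t_it_j$. Since $\H^2$ gives every unit ball measure $\pi$, the first inequality follows. For the second, approximate the unit ball of $W$ by inscribed polygons.
\end{proof}

If $C$ has Euclidean tangents, mass$^*$ and $\H^m$ agree on its subsets. So from now on we may assume that $\V$ is as in Lemma \ref{proj}.

\section{Isoperimetry}

This section uses only (C1).

\subsection{The isoperimetric inequality}\label{isop}

Let $k\ge1$ and $r\le\rho$, and let $E\subset B(p,r)$ be compact. The \emph{cone} $Y=h(E\times[0,1])$ is a $k$-filling of $E$. Multiplying each set in a fine cover of $E$ by intervals of comparable diameter gives $\H^{k+1}(E\times[0,r])\le Kr\H^k(E)$. Hence
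\begin{equation}\label{cone}
Y\subset B(p,\gamma r),\qquad\H^{k+1}(Y)\le K(k,\gamma)\,r\,\H^k(E).
\end{equation}
In particular, $\Span\ne\emptyset$ if $\H^{m-1}(A)<\infty$ and $A$ lies in a ball of radius $\rho$.

\begin{thm}\label{iso}
For each $k\ge0$ there are $s_k>0$ and $K_k\ge1$, depending only on $k,\gamma,\rho$, with the following property. If $0<s\le s_k$ and $E\subset C$ is compact with $\H^k(E)<s^k$, then $E$ has a $k$-filling $Y\subset B(E,K_ks)$ with $\H^{k+1}(Y)\le K_ks^{k+1}$.
\end{thm}

For $k=0$ the set $E$ is empty. The inductive step rests on the next lemma, which will also produce our minimizing sequence.

\begin{lem}\label{thin}
Assume Theorem \ref{iso} in dimension $k-1$, and let $\beta>0$. There are $\eta,R>0$, depending only on $k,\beta,\gamma,\rho$, for which the following holds. Let $E\subset C$ be compact and $A'\subset C$ closed, possibly empty, with $\nu=\H^k\lfloor_{E\setminus A'}$ finite. Call $x\in E$ \emph{\textbf{thin}} if
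\[ \nu(B(x,10r))<\eta r^k\quad\text{for some }0<r\le R\text{ with }10r<d(x,A'). \]
The set $T$ of thin points is open in $E$. There are finitely many disjoint balls $B(x_i,t_i)$, centered on $E$ and missing $A'$, and $(k-1)$-fillings $F_i\subset B(x_i,2t_i)$ of $E[x_i,t_i]$, such that the numbers $\nu_i=\nu(\cN(x_i,t_i))$ satisfy
\[ \nu_i\ge\eta(t_i/2)^k,\qquad\H^k(F_i)\le\beta\nu_i,\qquad\sum\nu_i\ge\tfrac1210^{-k}\nu(T). \]
\end{lem}
\begin{proof}
The set $T$ is open because the measure of a closed ball is upper semicontinuous in its center. Take $R=s_{k-1}$ and $\eta<2^{-k}\alpha_k$. Let $x\in T$ satisfy (M2), with $r$ as above, and let $s=s(x)$ be the supremum of those $s'\in(0,10r]$ with $\nu(B(x,s'))\ge\eta s'^k$. Then $0<s<r$, and
\[ \nu(B(x,s))\ge\eta s^k,\qquad\nu(B(x,10s))<\eta(10s)^k. \]
By (M3) there is $t\in(s,2s)$ with $\H^{k-1}(E[x,t])<\kappa\eta s^{k-1}$, where $\kappa=\kappa(k)$. Require $\kappa\eta\le1$. If $k=1$ the slice is empty, and we take $F=\emptyset$. If $k\ge2$, apply Theorem \ref{iso} to the slice at scale $(\kappa\eta)^{1/(k-1)}s$. For $\eta$ small, the resulting filling $F$ lies in $B(x,2t)$ and
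\[ \H^k(F)\le K_{k-1}(\kappa\eta)^{k/(k-1)}s^k\le\beta\eta s^k. \]
The $5r$-covering lemma gives countably many disjoint balls $B(x_i,2s(x_i))$ such that the balls $B(x_i,10s(x_i))$ cover almost all of $T$. Then $\nu(T)\le10^k\sum\nu_i$. Keep finitely many of the balls, accounting for half of the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Let $k\ge1$, and use Lemma \ref{thin} with $\beta=1/2$ and $A'=\emptyset$. Choose $s_k$ with $\eta^{-1/k}s_k\le R$ and $(2+4\eta^{-1/k})s_k\le\rho$. Every point of $E$ is thin, with $r=\eta^{-1/k}s$, and $t_i\le2\eta^{-1/k}s$. Put
\[ E^1=\Big(E\setminus\bigcup\cN(x_i,t_i)\Big)\cup\bigcup F_i, \]
and let $W^0$ be the union of the cones over the sets $E(x_i,t_i)\cup F_i\subset B(x_i,2t_i)$. With $q=(1-10^{-k}/4)^{1/k}$ we have
\[ \H^k(E^1)<(qs)^k,\qquad E^1\cup W^0\subset B(E,Ks),\qquad\H^{k+1}(W^0)\le Ks^{k+1}. \]
By Lemma \ref{cut}, adding $W^0$ to a filling of $E^1$ gives a filling of $E$. Repeat this at the scales $q^js$ to obtain sets $E^j$ and $W^j$. They all lie in $B(E,Ks/(1-q))$, and $\sum_j\H^{k+1}(W^j)\le Ks^{k+1}/(1-q)$. Since $E^l\subset B(E^j,Kq^js/(1-q))$ for $l\ge j$, the union of the $E^j$ is totally bounded. Cover it by finitely many balls $B(p_i,s)$ centered on it. The theorem now follows from this claim.

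\emph{Claim.} Let $s'<2s$, and let $E^j\subset\bigcup_{i\le N}B(p_i,s')$ be any compact sets with $\H^k(E^j)\to0$. For large $j$ they have $k$-fillings in $\bigcup_{i\le N}B(p_i,2\gamma s)$ whose $\H^{k+1}$ measures tend to zero.

We use induction on $N$, the case $N=0$ being trivial. Fix $s''\in(s',2s)$. By (M3) there are $t_j\in(s',s'')$ with $\H^{k-1}(E^j[p_N,t_j])\to0$. By the theorem in dimension $k-1$, for large $j$ these slices have $(k-1)$-fillings $F^j$ within distance $o(1)$ of them, with $\H^k(F^j)\to0$. The sets $E^j(p_N,t_j)\cup F^j$ eventually lie in $B(p_N,2s)$, and we fill them by cones. The sets $(E^j\setminus\cN(p_N,t_j))\cup F^j$ eventually lie in $\bigcup_{i<N}B(p_i,s'')$, and we fill them by induction. Lemma \ref{cut} finishes the proof.
\end{proof}

\subsection{Collars}

The idea of the next proof is to apply the contractions of many balls one after another. Once one of them has run to completion, the starting point is forgotten. The composition therefore factors through a cubical complex, where a Federer--Fleming projection is available.

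\begin{lem}\label{collar}
Let $D\in\mathbb N$ and $0<s\le(8\gamma)^{-D}\rho$. Let $E\subset C$ be compact with $\H^{m-1}(E)<\infty$. Suppose $E$ is covered by balls $B(p_i,s)$, $1\le i\le N$, centered on $E$, and that each $B(p_i,6s)$ contains $p_j$ for at most $D$ indices $j$. Then there is a compact set $Y$ with $E\subset Y\subset C$ and
\[ \H^m(Y)\le K(m,\gamma,D)\,\big(s\H^{m-1}(E)+Ns^m\big), \]
such that every class in $H^{m-1}(Y)$ has $s$-coarse restriction to $E$.
\end{lem}
\begin{proof}
\emph{Composing contractions.} Call a set $J$ of indices a \emph{clique} if $d(p_i,p_j)\le6s$ for all $i,j\in J$. Greedily choose colors $c(i)\in\{1,\dots,D\}$ so that different members of a clique have different colors. Let $h_i$ be the contraction of $B(p_i,(8\gamma)^{c(i)}s)$ given by (C1).

Suppose $J$ is a clique, $t\in[0,1]^N$ is supported in $J$, and $d(x,p_i)\le6s$ for all $i\in J$. Let $\Psi(x,t)$ be the result of applying the maps $h_i(\cdot,t_i)$, $i\in J$, to $x$ in order of increasing color. This is well defined, because a step of color $c$ moves a point by at most $\gamma(8\gamma)^cs$, and
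\[ 6+\gamma\sum_{1\le c'<c}(8\gamma)^{c'}\le(8\gamma)^c. \]
As $h_i(\cdot,0)$ is the identity, $\Psi(x,t)$ does not depend on $J$. For fixed $J$,
\begin{equation}\label{psilip}
d(\Psi(x,t),\Psi(x',t'))\le K(d(x,x')+s|t-t'|).
\end{equation}

Let $Q$ be the set of $t\in[0,1]^N$ which are supported in a clique and have $\max t_i=1$. It is a subcomplex of the cube, of dimension less than $D$ and with at most $3^DN$ faces. Since $h_i(\cdot,1)$ is constant, $\Psi(x,t)$ does not depend on $x$ when $t\in Q$; call it $\psi(t)$. On each closed face we may take $x$ to be a fixed $p_i$, so $\psi:Q\to C$ is $Ks$-Lipschitz on each closed face.

Embed $E$ isometrically in a Banach space. On the neighborhood $\cN(E,s)$ in that space, define a map $\chi$ into $Q$ by
\[ \chi_i(y)=\min\{1,(3-\|y-p_i\|/s)^+\}. \]
It is $K/s$-Lipschitz. Then $H(x,\tau)=\Psi(x,\tau\chi(x))$ is a homotopy in $C$ from the inclusion of $E$ to $\psi\chi|_E$. Near $x_0\in E$ one can use the fixed clique $\{i:d(x_0,p_i)\le3s\}$. So \eqref{psilip} shows that $H$ is continuous and that
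\[ \H^m(H(E\times[0,1]))\le Ks\H^{m-1}(E). \]

\emph{Projecting in $Q$.} We deform $\chi(E)$ into the $m$-skeleton $Q^m$. Suppose a compact set $S$ of finite $\H^{m-1}$ measure lies in $Q^j$, where $j>m$. In the middle half of each open $j$-face $F$, Fubini's theorem gives a point $o\notin S$ with
\[ \int_{S\cap F}|x-o|^{-m}\,d\H^{m-1}(x)\le K\H^{m-1}(S\cap F). \]
The linear homotopy from the identity to radial projection from $o$ has local Lipschitz constant at most $K/|x-o|$. Thus $S$ is deformed into $Q^{j-1}$, and both the $\H^{m-1}$ measure of the image and the $\H^m$ measure of the trace are at most $K\H^{m-1}(S)$. Iterating, we get a homotopy from $\chi|_E$ to a map $\chi':E\to Q^m$, whose trace $W$ is compact and has $\H^m(W)\le Ks^{1-m}\H^{m-1}(E)$.

\emph{Conclusion.} The set $Y=H(E\times[0,1])\cup\psi(W\cup Q^m)$ satisfies the measure bound, and the inclusion of $E$ is homotopic in $Y$ to $\psi\chi'$. Let $u\in H^{m-1}(Y)$. The class $(\psi|_{Q^m})^*u$ extends to some $w\in H^{m-1}(Q)$, since $Q^m$ is the $m$-skeleton. Then $u|_E=\chi'^*w=(\chi|_E)^*w$, and Lemma \ref{coarse} applies.
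\end{proof}

\section{Minimizing sequences}

\subsection{Regular sequences}

Let $\m=\inf\{\F(X\setminus A):X\in\Span\}$. Take $\eta$ and $R$ from Lemma \ref{thin} with $k=m$ and $\beta=a_0/(2b_0)$. For $X\in\Span$, let $T(X)$ be the set of thin points, with $A'=A$.

\begin{lem}\label{excess}
Every $X\in\Span$ satisfies $\H^m(T(X))\le4\cdot10^ma_0^{-1}(\F(X\setminus A)-\m)$.
\end{lem}
\begin{proof}
In the notation of Lemma \ref{thin}, the set $(X\setminus\bigcup\cN(x_i,t_i))\cup\bigcup F_i$ spans, by Lemma \ref{replace}. Hence $\m\le\F(X\setminus A)-\frac12a_0\sum\nu_i$.
\end{proof}

\begin{defn}\label{regular}
A sequence $X_k\in\Span$ with $\F(X_k\setminus A)\to\m$ is a \emph{\textbf{regular minimizing sequence}} if
\begin{itemize}
\item[(a)] the $X_k$ lie in a bounded set, and for each $r>0$ they can be covered by a number of $r$-balls independent of $k$;
\item[(b)] $\liminf\H^m(X_k(p_k,r))\ge\eta(r/20)^m$ whenever $p_k\in X_k$ and $0<r<\min\{R,\liminf d(p_k,A)\}$.
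\end{itemize}
\end{defn}

\begin{prop}\label{haircut}
A regular minimizing sequence exists.
\end{prop}
\begin{proof}
Let $\tilde X_k$ be any minimizing sequence. The set $M_k=\tilde X_k\setminus T(\tilde X_k)$ is compact and contains $A$. By Lemma \ref{excess} and (M3), there are positive $t_k\to0$ such that the slices $\{x\in\tilde X_k:d(x,M_k)=t_k\}$ have $\H^{m-1}$ measure tending to zero. For large $k$, Theorem \ref{iso} gives fillings $F_k\subset B(M_k,o(1))$ of these slices with $\H^m(F_k)\to0$. By Lemma \ref{replace},
\[ X_k'=(\tilde X_k\cap B(M_k,t_k))\cup F_k\in\Span. \]

Let $r\le R$. Each $x\in M_k\setminus B(A,10r)$ has $\H^m(\tilde X_k(x,10r))\ge\eta r^m$. This bounds the size of a $21r$-separated set of such points independently of $k$. Since $A$ is compact, the $M_k$ are uniformly totally bounded. So are the compact sets $X_k'\subset B(M_k,o(1))$.

In particular, each $X_k'$ is covered by $N$ unit balls, with $N$ fixed. So $d(\cdot,A)$ omits some value $\ell_k\in(0,2N+1)$ on $X_k'$. The set $X_k=X_k'\cap B(A,\ell_k)$ spans, by Lemma \ref{replace} with $Y=\emptyset$, and (a) holds. From
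\[ \m\le\F(X_k\setminus A)\le\F(\tilde X_k\setminus A)-\F(\tilde X_k\setminus X_k)+\F(F_k) \]
we see that $X_k$ is minimizing and that $\H^m(\tilde X_k\setminus X_k)\to0$. For $p_k$ and $r$ as in (b), choose $q_k\in M_k$ with $d(p_k,q_k)\to0$. For large $k$ the set $\tilde X_k(q_k,r/2)$ lies in $B(p_k,r)$ and has measure at least $\eta(r/20)^m$. This proves (b).
\end{proof}

\subsection{The limit}\label{limit}

Let $X_k$ be any regular minimizing sequence. By Gromov's embedding theorem \cite[\S6]{Gr1}, a subsequence admits isometric embeddings $\iota_k:X_k\to Z$ into one compact space. Embedding $Z$ in a Banach space and taking the closed convex hull, we may assume that $Z$ is convex. Pass to a further subsequence along which
\begin{itemize}
\item $Z_k=\iota_k(X_k)$ converges to a compact set $Z_0$ in the Hausdorff metric;
\item $\iota_k|_A$ converges uniformly to a map $\iota$;
\item the images of $\V\lfloor_{X_k\setminus A}$ under $(\iota_k,f)$ converge weakly to a measure $\tilde\mu$ on $Z\times[a,b]$.
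\end{itemize}
Then $\mu_k=\V\lfloor_{Z_k\setminus\iota_k(A)}$ converges weakly to the marginal $\mu$ of $\tilde\mu$ on $Z$. Put $\Omega=Z_0\setminus\iota(A)$. For $z\in Z_0$ choose $x_k\in X_k$ with $\iota_k(x_k)\to z$, and set $\pi(z)=\lambda(x_k)$. By (C2), $\pi:Z_0\to C$ is well defined and $1$-Lipschitz, and $\pi\iota$ is the identity of $A$.

\begin{lem}\label{limitspans}
The set $X_0=\pi(Z_0)$ spans, and $\int f\circ\pi\,d\mu\le\m$.
\end{lem}
\begin{proof}
Suppose $u\in H^{m-1}(X_0)$ extends $l\in L$. By continuity of \v Cech cohomology, $\pi^*u$ extends over a neighborhood $B(Z_0,\delta)$ in $Z$. For large $k$ this neighborhood contains $Z_k$ and the linear homotopy from $\iota_k|_A$ to $\iota$. Pulling back by $\iota_k$ then extends $l$ over $X_k$, which is impossible.

Each $(z,t)$ in the support of $\tilde\mu$ is the limit of a sequence $(\iota_k(x_k),f(x_k))$, so $f(\pi(z))\le t$ by (C2). Hence $\int f\circ\pi\,d\mu\le\int t\,d\tilde\mu=\m$.
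\end{proof}

Definition \ref{regular}(b) gives $c>0$ such that for $z\in\Omega$ and $r<\min\{R,d(z,\iota(A))\}$,
\begin{equation}\label{lower}
\liminf_k\H^m(Z_k(z,r))\ge cr^m,\qquad\mu(B(z,r))\ge cr^m.
\end{equation}
By (M1), $\H^m\lfloor_\Omega\le K\mu$. In particular, $\H^m(\Omega)<\infty$.

Call a compact set $S\subset\Omega$ \emph{\textbf{tame}} if there is $\Lambda$ such that $\mu(B(y,r))\le\Lambda r^m$ for all $y\in S$ and $r>0$. On a tame set, $\mu$ and $\H^m$ are comparable. Call $z\in S$ \emph{\textbf{typical}} if $\mu(B(z,r)\setminus S)=o(r^m)$. By (M1), countably many tame sets cover $\H^m$-almost all of $\Omega$, and almost every point of a tame set is typical. At a typical point, \eqref{lower} implies
\begin{equation}\label{near}
Z_0(z,r)\subset B(S,o(r)).
\end{equation}

\subsection{A local obstruction}

\begin{prop}\label{obstruction}
Let $z$ be a typical point of a tame set $S$. There is $\e>0$ such that for all small $r$, and all large $k$ depending on $r$:
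\begin{itemize}
\item[(a)] There are $t\in(r/4,r)$ and $u\in H^{m-1}(Z_k\setminus\cN(z,t))$ such that $(\iota_k|_A)^*u\in L$ and the restriction of $u$ to $Z_k[z,t]$ is $\e r$-coarse.
\item[(b)] $Z_k(z,r)$ has no $\e r$-collapse.
\end{itemize}
\end{prop}
\begin{proof}
Let $\e\le1/8$ and $s=\e r$. The constants $K$ below do not depend on $\e$, $r$ or $k$. By averaging, there is $t_0\in(r/2,3r/4)$ such that the shell $U=\{|d_z-t_0|\le2s\}$ has $\mu(U)\le16\Lambda\e r^m$. As $U$ is closed, $\H^m(Z_k\cap U)\le K\e r^m$ for large $k$. By (M3) there is $t\in(t_0-s,t_0+s)$ for which $E=Z_k[z,t]$ has $\H^{m-1}(E)\le Kr^{m-1}$.

Let $p_1,\dots,p_N$ be a maximal $s$-separated subset of $E$. For large $k$ there are $y_i\in Z_0$ with $d(y_i,p_i)\le s/8$. The balls $B(y_i,s/4)$ are disjoint and lie in $U$, and each has $\mu$-measure at least $c(s/4)^m$. Hence $Ns^m\le K\e r^m$. If $r$ is small, \eqref{near} gives $y_i'\in S$ with $d(y_i,y_i')\le s$. When $d(p_i,p_j)\le6s$, the ball $B(y_j,s/4)$ lies in $B(y_i',8s)$. So for each $i$ there are at most $32^m\Lambda/c$ such indices $j$, a bound independent of $\e$.

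Lemma \ref{collar}, applied to $\iota_k^{-1}(E)$, now gives $Y\subset C$ with $\H^m(Y)\le K\e r^m$. Let $X'=\iota_k^{-1}(Z_k\setminus\cN(z,t))\cup Y$. By \eqref{lower}, as $k\to\infty$,
\[ \F(X'\setminus A)\le\m-a_0c(r/4)^m+K\e r^m+o(1). \]
Fix $\e$ with $K\e<a_0c4^{-m}$. Then $X'$ cannot span when $k$ is large, so some element of $L$ extends over $X'$. Restricting this extension gives (a).

If $p$ were an $\e r$-collapse of $Z_k(z,r)$, then $u$ would agree on $E$ with a class $p^*w$. Gluing $u$ to the restriction of $p^*w$ to $Z_k(z,t)$ would extend an element of $L$ over $X_k$. This proves (b).
\end{proof}

\section{Regularity}

\subsection{Rectifiability}

\begin{thm}\label{rect}
$\Omega$ is $m$-rectifiable.
\end{thm}
\begin{proof}
Otherwise there is a purely unrectifiable tame set $S$ of positive measure. By \eqref{lower} it has positive lower density at its typical points, so Theorem \ref{bate} applies to it. Fix a typical $z\in S$, take $\e\le1$ from Proposition \ref{obstruction}, and put $\ell=\e r/8$ for small $r$.

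Let $y_1,\dots,y_N$ be a maximal $\ell$-separated subset of $Z_0(z,r)$. By \eqref{lower} and tameness, $N$ is bounded independently of $r$. Theorem \ref{bate} gives a $\sqrt N$-Lipschitz map $\phi:Z\to\R^N$, within $\ell$ of $(d_{y_1},\dots,d_{y_N})$, with $\H^m(\phi(S))=0$. For $y,y'$ within $\ell$ of $Z_0(z,r)$,
\begin{equation}\label{fibers}
d(y,y')\le\max_i|\phi_i(y)-\phi_i(y')|+6\ell.
\end{equation}
The compact set $W=\phi(Z_0(z,r))$ has $\H^m(W)\le K\mu(B(z,r)\setminus S)=o(r^m)$.

Let $\Sigma\subset\R^N$ be the set of points with at least $m$ coordinates in $\ell\Z$. Projecting to the coordinate $m$-planes shows that the translate of $W$ by a random vector in $[0,\ell]^N$ meets $\Sigma$ with probability at most $\binom Nm\ell^{-m}\H^m(W)$. For small $r$ we may therefore add a constant to $\phi$ so that $W$ misses $\Sigma$. Any neighborhood of $Z_0(z,r)$ contains $Z_k(z,r)$ for large $k$. So there is $\delta\in(0,\ell/2)$ such that, for large $k$, each point of $\phi(Z_k(z,r))$ has at most $m-1$ coordinates within $\delta$ of $\ell\Z$.

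Apply to each coordinate the continuous function which equals $j\ell$ on $[j\ell+\delta,(j+1)\ell-\delta]$, $j\in\Z$, and is affine in between. This maps $Z_k(z,r)$ into the $(m-1)$-skeleton of a cubical grid. By \eqref{fibers} the fibers have diameter at most $7\ell<\e r$, contrary to Proposition \ref{obstruction}(b).
\end{proof}

\subsection{Lower semicontinuity}

\begin{thm}\label{lsc}
$\V\lfloor_\Omega\le\mu$.
\end{thm}
\begin{proof}
It is enough to prove this on a tame set $S=g(P)$, where $g$ is a chart. The pull-back of $\mu\lfloor_S$ by $g$ has a bounded Lebesgue density $\kappa$. Almost every $v_0\in P$ is a density point of $P$ and a Lebesgue point of $\kappa$, satisfies \eqref{md}, and has typical image $z=g(v_0)$. Fix such a point and translate it to $0$. Put $V=T_zS$ and define $\theta$ by $\kappa(0)\Leb^m=\theta\V_V$. We must show that $\theta\ge1$.

\emph{Coordinates.} Fix $\delta\in(0,1)$ and take $\xi_i$ and $c_I$ from Lemma \ref{proj}, discarding those $I$ for which $\xi_I$ is singular. For small $r$, define $1$-Lipschitz functions on $Z$ by
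\[ \phi_i(y)=\min\{\xi_i(v)+d(y,g(v)):v\in P,\ \|v\|\le2r\}. \]
Let $\Phi_I=\xi_I^{-1}\circ\phi_I:Z\to V$, and let $\Phi$ be one of these maps. Their Lipschitz constants are bounded independently of $r$. By \eqref{md},
\begin{equation}\label{almostid}
\Phi_I(g(v))=v+o(r)\qquad(v\in P,\ \|v\|\le2r).
\end{equation}
By \eqref{near}, if $k$ is large depending on $r$, every point of $Z_k(z,r)$ is within $o(r)$ of such a point $g(v)$. Hence there is a positive $\tau=o(r)$ such that, on $Z_k(z,r)$ and for large $k$,
\[ \|\Phi_I-\Phi\|\le\tau/2,\qquad d(y,y')\le\|\Phi(y)-\Phi(y')\|+\tau. \]

\emph{A cube covered by all the coordinate maps.} Take $\e$ from Proposition \ref{obstruction}. Fix a grid in $V$ with cubes of diameter $\e/4$ and dilate it by $r$. For small $r$ and large $k$, Lemma \ref{cube} applies to $Z_k(z,r)$ and gives a cube $Q$. As $\Phi$ is bounded, the same $Q$ occurs for infinitely many $k$. For these $k$ let $E_k=Z_k(z,r)\cap\Phi^{-1}(Q)$, with rectifiable part $E_k'$.

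By (M1), $E_k$ has positive lower density a.e.\ outside $\iota_k(T(X_k))$. Apply Lemma \ref{perturb} to $\phi_I$ on $E_k$. For small $\sigma$ the map $\xi_I^{-1}\circ\phi_I'$ is within $\tau$ of $\Phi$, so its image contains $Q_\tau$. Letting $\sigma\to0$,
\[ |\xi_I|(Q_\tau)\le\Leb^m(\phi_I(E_k'))+K\H^m(T(X_k)). \]
Multiply by $c_I$ and sum. Lemma \ref{proj} gives
\[ (1-\delta)\V_V(Q_\tau)\le\mu_k(B(z,r)\cap\Phi^{-1}(Q))+K\H^m(T(X_k)). \]

\emph{Passing to the limit.} The last term tends to zero by Lemma \ref{excess}, and $B(z,r)\cap\Phi^{-1}(Q)$ is closed. Therefore
\[ (1-\delta)\V_V(Q_\tau)\le\mu(B(z,r)\cap\Phi^{-1}(Q))\le\theta\V_V(Q)+o(r^m). \]
For the second inequality, note that the part of this set outside $S$ has measure $o(r^m)$. By \eqref{almostid}, the part in $S$ corresponds under $g$ to points $v$ with $\|v\|\le2r$ lying within $o(r)$ of $Q$, and $0$ is a Lebesgue point of $\kappa$. Now $\V_V(Q)$ is a fixed positive multiple of $r^m$, and $\tau=o(r)$. Letting $r\to0$ and then $\delta\to0$ gives $\theta\ge1$.
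\end{proof}

\begin{proof}[Proof of existence and of {\rm(a)--(c)}]
Start from the sequence of Proposition \ref{haircut}. The set $X_0$ of Lemma \ref{limitspans} spans, and $X_0\setminus A\subset\pi(\Omega)$. Since $\pi$ is $1$-Lipschitz and $\Omega$ is rectifiable,
\[ \F(X_0\setminus A)\le\int_\Omega f\circ\pi\,d\V\le\int f\circ\pi\,d\mu\le\m. \]
So $X_0$ is a minimizer, and $\m>0$ by Lemma \ref{core}.

Let $X$ be any minimizer. By Lemma \ref{core}, $X^*$ is one too. A proper compact subset of $X^*$ containing $A$ has smaller measure outside $A$, and so cannot span. This is (a). By Lemma \ref{excess}, $T(X^*)$ is a null, relatively open subset of $X^*\setminus A$. It is therefore empty, which gives (b). It follows that the constant sequence $X^*$ is a regular minimizing sequence, and in \S\ref{limit} we may take $Z_k=Z_0=X^*$. Theorem \ref{rect} shows that $X\setminus A$ is rectifiable. The statement about blow-ups follows from \eqref{md} and \eqref{near}, applied at density points of the charts.
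\end{proof}

\subsection{Minimizers in CAT(0) spaces}

Now let $C$ be CAT(0), so that $\V=\H^m$, and let $f$ be $\alpha$-H\"older. Let $X=X^*$ be a minimizer and $\nu=\H^m\lfloor_{X\setminus A}$. We write $\nabla$ for the gradient in the Euclidean space $T_xX$, computed in a chart.

The first lemma is a form of Lytchak's differentiability theorem \cite[Theorem 1.6]{Ly}; we give a direct proof. Stadler \cite[Appendix A]{St} combined that theorem with monotonicity to study minimizing currents with Euclidean volume growth.

\begin{lem}\label{log}
For $\nu$-a.e.\ $x$, the formula $\Phi_x(y)=-\nabla(\frac12d_y^2)(x)$ defines a $1$-Lipschitz map $\Phi_x:X\to T_xX$. It satisfies $\Phi_x(x)=0$, $|\Phi_x(y)|=d(x,y)|\nabla d_y(x)|$ for $y\ne x$, and
\begin{equation}\label{logiso}
|\Phi_x(y)-\Phi_x(y')|=d(y,y')+o(r)\qquad(y,y'\in X(x,r)).
\end{equation}
\end{lem}
\begin{proof}
The closed convex hull $C'$ of $X$ has a countable dense subset $C''$. Fix a chart $g:P\to X\setminus A$ with tame image. At a.e.\ $v_0\in P$, the functions $d_p^2\circ g$ with $p\in C''$ are all differentiable. By \eqref{quad}, $\frac12(d_p^2-d_q^2)$ is $d(p,q)$-Lipschitz. So differentiability at $v_0$ extends to all $p\in C'$, and for $x=g(v_0)$ the map $\Phi_x$ is defined and $1$-Lipschitz on $C'$. Only \eqref{logiso} remains. By \eqref{md} and \eqref{near}, it follows from
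\begin{equation}\label{logid}
\Phi_x(g(v_0+v))=v+o(\|v\|).
\end{equation}

Fix $e\in\R^m\setminus\{0\}$ and let $\varphi=\inf_{p\in C''}\partial_e(d_p\circ g)$. By Fubini's theorem, on the line through a.e.\ $v_0$ in the direction $e$, the point $v_0$ is a density point of $P$ and a Lebesgue point of $\varphi$. For $t>0$ with $v_0+te\in P$, it follows that
\[ d_p(g(v_0+te))-d_p(g(v_0))\ge t\varphi(v_0)-o(t), \]
uniformly in $p\in C''$. Letting $p\to g(v_0+te)$ and then $t\to0$ gives $\varphi(v_0)\le-\|e\|$. Use this for a countable dense set of vectors $e$, and recall that $|\nabla d_p|\le1$. We conclude that for a.e.\ $x$, every unit vector $e\in T_xX$ and every $\delta>0$, there is $p\in C'\setminus\{x\}$ with $\|\nabla d_p(x)+e\|\le\delta$.

Let $y=g(v_0+v)$, where $t=\|v\|$ is small and $\|v-te\|\le\delta t$. Put $\ell=d(x,p)$. Then $d(x,y)=t+o(t)$ and $d(p,y)\le\ell-(1-2\delta)t+o(t)$. Let $q$ be the point at distance $t$ from $x$ on the geodesic to $p$. The CAT(0) inequality gives
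\[ d(y,q)^2\le(1-t/\ell)\,d(y,x)^2+(t/\ell)\,d(y,p)^2-t(\ell-t)\le4\delta t^2+o(t^2). \]
The function $d_p-d_q$ attains its maximum at $x$, so $\Phi_x(q)=-t\nabla d_q(x)=-t\nabla d_p(x)$. Thus $\|\Phi_x(y)-v\|\le(2\sqrt\delta+2\delta)t+o(t)$. Taking a finite $\delta$-net of unit vectors $e$ proves \eqref{logid}.
\end{proof}

Call $x$ \emph{good} if it is typical for some tame set and satisfies Lemma \ref{log}. Almost every point is good.

\begin{lem}\label{onto}
Let $x$ be good, $r<d(x,A)$ and $\kappa>0$. If $|\Phi_x|\ge\kappa d_x$ on $X(x,r)$, then $\Phi_x(X(x,r))\supset\cN(0,\kappa r)$.
\end{lem}
\begin{proof}
Suppose a point $v$ with $|v|<\kappa r$ is omitted. Consider the maps to $S^{m-1}$ given by
\[ p_0=\Phi_x/|\Phi_x|\ \text{ on }X(x,r)\setminus\{x\},\qquad p_v=(\Phi_x-v)/|\Phi_x-v|\ \text{ on }X(x,r). \]
They are homotopic on $X[x,r]$. Apply Proposition \ref{obstruction}(a) to the constant sequence $X$ at a small radius $r'<r$, obtaining $t$ and $u$. By \eqref{logiso}, $p_0$ is an $\e r'$-collapse of $X[x,t]$. So $u=p_0^*w$ on $X[x,t]$ for some $w\in H^{m-1}(S^{m-1})$.

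On $X(x,r)\setminus\cN(x,t)$ consider the class $u-p_0^*w+p_v^*w$. It equals $u$ on $X[x,r]$ and $p_v^*w$ on $X[x,t]$. Glue it to $u$ on $X\setminus\cN(x,r)$ and to $p_v^*w$ on $X(x,t)$. This extends $u|_A\in L$ over $X$, a contradiction.
\end{proof}

\begin{lem}[Monotonicity]\label{mono}
There is $K_0\ge0$ such that, for $y\in X\setminus A$, the function
\[ \Theta(y,r)=\exp(K_0r^\alpha)\,\nu(B(y,r))/(\alpha_mr^m) \]
is non-decreasing on $0<r<d(y,A)$. Its limit $\Theta(y)$ as $r\to0$ is upper semicontinuous, equals one a.e., and is at least one everywhere. Moreover,
\begin{equation}\label{tilt}
\int_{B(y,r)}\frac{1-|\nabla d_y(x)|}{d(x,y)^m}\,d\nu(x)\le\alpha_m(\Theta(y,r)-1).
\end{equation}
\end{lem}
\begin{proof}
Put $G(r)=\nu(B(y,r))$ and $G_0(r)=\int_{B(y,r)}(1-|\nabla d_y|)\,d\nu$. By the coarea formula \cite[Theorem 9.4]{AK2}, almost every slice $X[y,r]$ is $(m-1)$-rectifiable, and
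\[ dG=\H^{m-1}(X[y,r])\,dr+dG_0. \]
Parametrize the geodesic cone from $y$ over such a slice by $X[y,r]\times[0,1]$, with the vertex at $t=0$. This map is $t$-Lipschitz in the first variable and $r$-Lipschitz in $t$. Its metric differentials are Euclidean, so by Hadamard's inequality its Jacobian is at most $rt^{m-1}$. The cone therefore has measure at most $\frac rm\H^{m-1}(X[y,r])$, and it lies in $B(y,r)$. Lemma \ref{replace} and minimality give
\[ G(r)\le(1+Kr^\alpha)\tfrac rm\H^{m-1}(X[y,r]) \]
for a.e.\ $r$. Hence $dG\ge\frac mr(1-Kr^\alpha)G\,dr+dG_0$. With $K_0=mK/\alpha$, this yields $\alpha_m\,d\Theta(y,\cdot)\ge r^{-m}dG_0$.

The function $\Theta(y)$ is locally an infimum of upper semicontinuous functions. By (M4) it equals one almost everywhere, hence on a dense subset of $X\setminus A$. So it is at least one everywhere, and integration gives \eqref{tilt}.
\end{proof}

\begin{prop}\label{flat}
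For each $\tau\in(0,1/2)$ there is $\delta=\delta(m,\tau)>0$ with the following property. If $\Theta(z)<1+\delta$, then for all $y_0\in X$ in a neighborhood of $z$ and all $r$ below a fixed positive bound, $X(y_0,r)$ is within Gromov--Hausdorff distance $K(m)\tau^{1/m}r$ of the ball of radius $r$ in $\R^m$.
\end{prop}
\begin{proof}
Let $\delta\le\tau$. By Lemma \ref{mono} there is $r_1>0$ such that for $y\in X(z,r_1)$ and $s\le r_1$,
\begin{equation}\label{pinch}
1-\delta\le\nu(B(y,s))/(\alpha_ms^m)\le\Theta(y,s)\le1+\delta.
\end{equation}
Let $y_0\in X(z,r_1/2)$ and $r\le r_1/20$, and put
\[ J(x)=\int_{B(x,9r)}\frac{d(x,y)-|\Phi_x(y)|}{d(x,y)^{m+1}}\,d\nu(y). \]
The integrand is non-negative, measurable in $x$ and continuous in $y\neq x$. Integrating \eqref{tilt} over $y\in X(y_0,10r)$ gives $\int_{B(y_0,r)}J\,d\nu\le K\delta r^m$. So there is a good point $x\in X(y_0,\tau r)$ with $J(x)\le K\delta\tau^{-m}$.

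The function $d_x-|\Phi_x|$ is $2$-Lipschitz. Suppose it exceeds $\tau\ell$ at some $y\in X(x,8r)$, where $\ell=d(x,y)$. Then it exceeds $\tau\ell/2$ on $X(y,\tau\ell/8)$, and \eqref{pinch} gives $J(x)\ge\tau^{m+1}/K$. This is impossible for small $\delta$. Thus $|\Phi_x|\ge(1-\tau)d_x$ on $X(x,8r)$, and by Lemma \ref{onto},
\begin{equation}\label{covers}
\Phi_x(X(x,s))\supset\cN(0,(1-\tau)s)\qquad(s\le8r).
\end{equation}

Let $y,y'\in X(x,2r)$, and write $d(y,y')=2s$ and $|\Phi_x(y)-\Phi_x(y')|=2s-2h$, so that $h\ge0$. The open balls of radius $s$ about $y$ and $y'$ are disjoint and lie in $B(x,8r)$. Their intersections with $X$ are mapped into two Euclidean balls of radius $s$ which share a ball of radius $h$. Since $\Phi_x$ does not increase measure, \eqref{pinch} and \eqref{covers} give
\[ (1-\tau)^m(8r)^m\le(1+\delta)(8r)^m-2(1-\delta)s^m+2s^m-h^m. \]
Hence $h\le K\tau^{1/m}r$. So $\Phi_x$ distorts distances on $X(y_0,r)$ by at most $K\tau^{1/m}r$. The image of $X(y_0,r)$ lies in $B(0,(1+\tau)r)$, and by \eqref{covers} it contains $\cN(0,(1-\tau)^2r)$.
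\end{proof}

The metric Reifenberg theorem of Cheeger and Colding \cite[Appendix 1]{CC} (see also \cite[Theorem 1.2]{GV}) provides $\e(m)>0$ with the following property. Suppose that in a complete metric space, all balls of small radius $r$ centered near $z$ are within Gromov--Hausdorff distance $\e(m)r$ of the ball of radius $r$ in $\R^m$. Then a neighborhood of $z$ is bi-H\"older homeomorphic to an open subset of $\R^m$.

Fix $\tau$ with $K(m)\tau^{1/m}<\e(m)$, and take $\delta$ from Proposition \ref{flat}. By Lemma \ref{mono}, the set $\{\Theta<1+\delta\}$ is open and of full measure in $X\setminus A$, and each of its points has such a neighborhood. This proves (d), and with it the Main Theorem.

\end{document}
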